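\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question*}{Question}
\newtheorem*{questions*}{Questions}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fL{{\mathfrak L}}
\def\gsupp{\gamma\text{-}\mathrm{supp}}
\def\Int{\mathrm{int}\,}

\begin{document}

\title[Non-smoothable Birkhoff attractors]{Non-smoothable Birkhoff attractors\\ of damped mechanical systems}
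\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{conformal symplectic dynamics, Birkhoff attractor, spectral distance, $\gamma$-support, generating function, higher torsion}

\subjclass[2020]{37J39, 53D12, 57R22}

\begin{abstract}
The Birkhoff attractor of a conformal exact symplectic diffeomorphism of a cotangent bundle is the support of a limit, for the spectral distance, of closed exact Lagrangian submanifolds. Arnaud, Humili\`ere and Viterbo left open whether a spectral limit can always be reached from within any given neighbourhood of its support. We show that the answer is no.

On every sphere of dimension $\geq 18$, we build a mechanical system with linear friction and an open set which contains its Birkhoff attractor, whatever the coefficient field, but no closed exact Lagrangian submanifold. The obstruction is the higher torsion of a disc bundle.

From dimension $5$ on, we reach the same conclusion for each given field, and we show that the Birkhoff attractor of a mechanical system may depend on the field.
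\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cQ$ be a closed connected orientable manifold of dimension $n$, and endow $T^*\cQ$ with its tautological $1$-form $\lambda$ and with $\omega=-d\lambda$. Once a field $\K$ is chosen, the set $\fL$ of closed exact Lagrangian submanifolds of $T^*\cQ$ carries Viterbo's spectral distance $\gamma$ \cite{Vit92}.\footnote{In \cite{Vit92} the submanifolds are \emph{H-isotopic} to the zero section, i.e.\ are its images under Hamiltonian isotopies. For the extension to $\fL$ we follow \cite{AGHIV}.} This distance is not complete. We will be concerned with the completion $\widehat\fL$, studied by Humili\`ere \cite{Hum} and Viterbo \cite{Vit22}, and with the following two notions.

\begin{definition}
\quad
\begin{itemize}
\item A point of $T^*\cQ$ is outside the \emph{support} $\gsupp(\cL)$ of $\cL\in\widehat\fL$ if it has a neighbourhood such that every Hamiltonian isotopy supported there fixes $\cL$.
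\item A diffeomorphism $\varphi$ of $T^*\cQ$ is \emph{conformal exact symplectic} (CES), of ratio $a>0$, if $\varphi^*\lambda-a\lambda$ is exact.
\end{itemize}
\end{definition}

A CES diffeomorphism multiplies the spectral distance by its ratio:
\begin{equation}\label{Escale}
\gamma(\varphi(\cL),\varphi(\cL'))=a\,\gamma(\cL,\cL').
\end{equation}
Arnaud and Fejoz proved this along CES isotopies, for submanifolds H-isotopic to the zero section \cite{AF}. The general case is due to Arnaud, Humili\`ere and Viterbo \cite{AHV}. Thus $\varphi$ acts on $\widehat\fL$, and it maps the support of an element onto the support of its image. When $a<1$, all orbits in $\widehat\fL$ converge to a unique fixed point. The support of this point is called in \cite{AHV} the \emph{Birkhoff attractor} of $\varphi$, because on the annulus it is the set introduced by Birkhoff \cite{Bir}.

\medskip The basic example is a particle which moves in a potential $V\in C^\infty(\cQ)$, for some Riemannian metric, and is slowed down by friction:
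\begin{equation}\label{Emech}
\nabla_{\dot q}\dot q=-\dot q-\nabla V(q).
\end{equation}
The corresponding vector field $X_V$ is given by $i_{X_V}\omega=dH+\lambda$, where $H=\frac12|p|^2+V(q)$. It is complete, and its flow $\varphi_t$ is CES of ratio $e^{-t}$. We denote by $\cB_\K(V)$ the Birkhoff attractor of $\varphi_1$. The flow also has a compact global attractor \cite{MS}, which contains $\cB_\K(V)$.

\medskip Compact supports share many properties of closed exact Lagrangian submanifolds. They are coisotropic in a generalized sense \cite{Vit22}, they carry the cohomology of $\cQ$ \cite{AHV} and they are connected \cite{AGIV}. An element whose support belongs to $\fL$ is equal to its support \cite{AGIV}. A general explanation would be that a support is a limit of such submanifolds in phase space, and not only in $\widehat\fL$. Call $\cL\in\widehat\fL$ \emph{smoothable} if every neighbourhood of $\gsupp(\cL)$ contains a sequence of elements of $\fL$ converging to $\cL$. The following problem is recorded as open in \cite[\S 2.3]{AHV}.

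\begin{question*}
Is every element of $\widehat\fL$ smoothable?
\end{question*}

For the fixed point of \eqref{Emech}, the images of the zero section under the flow do enter every neighbourhood of the \emph{global} attractor. We will see that the answer is nevertheless negative, already for these fixed points.

\bigskip First, we study the graph of the differential of a function which is smooth except at one point, near which it is homogeneous of degree one. Its support is the homological subdifferential of Vichery \cite{Vic}, by a result of \cite{AGHIV}, and we describe it in section \ref{Scones}. In section \ref{Sfriction} we use \eqref{Escale} to prove that, up to a CES diffeomorphism, this support is always the Birkhoff attractor of a system \eqref{Emech}.

\medskip Second, in section \ref{Sbarriers}, we attach to certain such functions a closed submanifold of $T^*\cQ$, which we call a barrier. Theorem \ref{Tbarrier} gives two conditions, each of which forces Lagrangian submanifolds to meet the barrier. One is homological. The other involves the higher torsion of a smooth bundle.

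The idea that bundles of $h$-cobordisms force Lagrangian intersections, through generating functions, is due to Eliashberg and Gromov \cite{EG}. Torsion invariants of generating functions have been developed recently in \cite{AIS,CP}. What we add is that a support may avoid a barrier of this kind. To deal with all exact Lagrangian submanifolds, we rely on the generating functions of Abouzaid, Courte, Guillermou and Kragh \cite{ACGK}.

\medskip Third, in section \ref{Sexamples}, we build the examples. The metric is arbitrary, provided that it is flat on some open set. Our main result is Theorem \ref{Tall}: \emph{if $\cQ$ is a sphere of dimension $n\geq18$, there exist a potential $V$ and an open set of $T^*\cQ$ which contains $\cB_\K(V)$ for every field $\K$, and contains no closed exact Lagrangian submanifold.} On any other manifold of dimension $\geq 18$, the same holds with submanifolds H-isotopic to the zero section. The singularity is obtained by applying the Alexander trick to Hatcher's disc bundle over $S^4$.

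If the field is given in advance, $n\geq5$ is enough (Theorem \ref{Tfield}), and on spheres the non-smoothable elements are then dense (Corollary \ref{Cdense}). The same theorem shows that \emph{the Birkhoff attractor depends on the field}: given $m\geq2$, an equilibrium of \eqref{Emech} may belong to $\cB_\K(V)$ exactly when the characteristic of $\K$ divides $m$. This second example uses a Moore space, as do the Lagrangian discs of Abouzaid and Seidel \cite{AS}. Its closest precedent is the work of Lazarev and Sylvan \cite{LS}, who remove such discs from $T^*S^n$ to obtain Weinstein subdomains without closed exact Lagrangian submanifolds. Their obstruction is Floer homology modulo a prime, whereas in Theorem \ref{Tall} the support avoids the barrier over all fields at once.

\section{Cones}\label{Scones}

In this section we describe the support of a graph with a conical singularity. From now on $n\geq2$ and $\cQ$ has a Riemannian metric which is flat on some open set. We write $D(r)$ for the open Euclidean ball of radius $r$ in $\R^n$, and we identify a closed ball $\overline{D(r_0)}$ isometrically with a subset of $\cQ$.

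For $f\in C^\infty(\cQ)$, let $\Gamma_f\in\fL$ be the graph of $df$. The distance $\gamma(\Gamma_f,\Gamma_{f'})$ is the oscillation of $f-f'$. So uniform approximation defines $\Gamma_f\in\widehat\fL$ for every continuous $f$. We denote its support by $\partial_\K f$.

\begin{theorem*}[Asano, Guillermou, Humili\`ere, Ike, Viterbo {\cite[\S4]{AGHIV}}]
Let $f$ be continuous and let $F$ be the constant sheaf with stalk $\K$ on the epigraph $\{(q,t);\ f(q)\leq t\}$, extended by zero to $\cQ\times\R$. Then $\partial_\K f$ is the closure of the set of $(q,p)$ such that $(q,f(q);-p,1)$ is in the microsupport $SS(F)$.
\end{theorem*}

Taking the closure is unnecessary, since $SS(F)$ is closed and $f$ is continuous. The description is local, and above an open set where $f$ is smooth it gives the graph of $df$.

\begin{definition}
A function $f:\cQ\to\R$ is \emph{conical} if it is smooth on $\cQ\setminus\{0\}$ and agrees near $0$ with a function $h:\R^n\to\R$ such that $h(sx)=s\,h(x)$ for all $s\geq0$.
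\end{definition}

\begin{proposition}\label{Pcone}
Let $f$ be conical and let $p\in T_0^*\cQ$ be outside the compact set $dh(\R^n\setminus\{0\})$. Then $(0,p)\in\partial_\K f$ if and only if
$$H_c^*\big(\{x\in\R^n;\ h(x)\leq p\cdot x\};\K\big)\neq0.$$
\end{proposition}

\begin{proof}
By locality we may take for $F$ the sheaf of the epigraph of $h$, which is a conic sheaf on $\R^{n+1}$. The fibre of $SS(F)$ above the origin is the support of the Fourier--Sato transform $F^\wedge$, and the stalk of $F^\wedge$ at $\zeta$ is $R\Gamma_c(\{z;\ \zeta\cdot z\leq0\};F)$; see \cite[\S3.7 and \S5.5]{KS}. At $\zeta=(-p,1)$, this stalk is the cohomology with compact support of
$$\{(x,t);\ h(x)\leq t\leq p\cdot x\}.$$
The latter set projects properly onto $K_p=\{x;\ h(x)\leq p\cdot x\}$, and the fibres are segments. So the stalk is $R\Gamma_c(K_p;\K)$.

As $F^\wedge$ is conic, it remains to see that the homeomorphism type of $K_p$ is locally constant at $p$. Now $K_p$ is the cone over the subset of $S^{n-1}$ where $h-p\leq0$. At a zero of $h-p$ on $S^{n-1}$, the radial derivative of $h-p$ vanishes by Euler's identity, while $dh\neq p$. Hence $0$ is a regular value of $(h-p)_{|S^{n-1}}$, and this subset changes by an isotopy when $p$ varies a little.
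\end{proof}

For large $p$ the cone $K_p$ is homeomorphic to a closed half-space, whose cohomology with compact support is zero. So $\partial_\K f$ is compact.

\section{Friction}\label{Sfriction}

We now turn the support of any conical graph into the Birkhoff attractor of a mechanical system.

\begin{proposition}\label{Pfriction}
Let $f$ be conical. There exist a potential $V\in C^\infty(\cQ)$ which vanishes near $0$, and a CES diffeomorphism $\Theta$ which fixes $(0,0)$, such that for every field $\K$
$$\cB_\K(V)=\Theta(\partial_\K f).$$
Moreover, $\Theta$ and $\Theta^{-1}$ preserve the class of submanifolds H-isotopic to the zero section.
\end{proposition}

\begin{remark*}
The reason is that, in suitable linear coordinates, free motion with friction is the flow $(x,\xi)\mapsto(e^{-t}x,\xi)$, which preserves the graph of $dh$. Away from the singularity we will choose the Hamiltonian so that a given graph is invariant, as in Ma\~n\'e's construction \cite{Man}.
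\end{remark*}

\begin{proof}[Proof of Proposition \ref{Pfriction}]
Choose $r<r_0/6$ such that $f=h$ on $D(6r)$, and a smooth function $f_0$ on $\cQ$ equal to $f$ outside $D(r)$. We view $f_0-f$ as a function on $\R^n$ supported in $\overline{D(r)}$ and we set, for $t\geq0$,
$$f_t=f+e^{-t}(f_0-f)(e^t\,\cdot\,).$$
On $D(6r)$ we have $f_t(x)=e^{-t}h_0(e^tx)$, where $h_0=h+(f_0-f)$ is smooth on $\R^n$. So $f_t(x)$ is smooth in $(t,x)$, and
\begin{equation}\label{Eself}
df_{t+s}(e^{-s}x)=df_t(x)\qquad\text{for } x\in D(6r) \text{ and } s,t\geq0.
\end{equation}
Besides, $|df_t|\leq\kappa:=\max|df_0|$, and $f_t\to f$ uniformly as $t\to+\infty$.

Let $\varepsilon>0$ be so small that $\varepsilon\kappa<r$ and that $x\mapsto\exp_x(\varepsilon\nabla f_0(x))$ is a diffeomorphism of $\cQ$. Let $\rho\in C^\infty(\cQ)$ be equal to $-\frac12|q|^2$ on $D(6r)$. We define $\Theta$ by applying successively
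\begin{itemize}
\item the multiplication by $\varepsilon$ in the fibres,
\item the time-one map of the geodesic flow,
\item the translation by $d\rho$ in the fibres.
\end{itemize}
Each of these maps is joined to the identity by a path of CES diffeomorphisms. Since a path in $\fL$ is induced by a Hamiltonian isotopy, the last assertion of the proposition holds. If $|\xi|\leq\kappa$, the base point of $\Theta(x,\xi)$ is at distance $<r$ from $x$, and if moreover $x\in D(5r)$, then
$$\Theta(x,\xi)=(x+\varepsilon\xi,-x).$$
For such $(x,\xi)$, the curve
\begin{equation}\label{Ecurve}
s\longmapsto\Theta(e^{-s}x,\xi)=(e^{-s}x+\varepsilon\xi,-e^{-s}x)
\end{equation}
solves $\dot q=p$, $\dot p=-p$. It is thus an orbit of the vector field $X_0$ with zero potential.

Let $\cL_t=\Theta(\Gamma_{f_t})$. By our choice of $\varepsilon$, $\cL_0=\Gamma_v$ for some $v\in C^\infty(\cQ)$. The vector field $X_V$ is tangent to the Lagrangian submanifold $\Gamma_v$ at a point if and only if $dH+\lambda$ vanishes on the tangent space there, that is, if and only if
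\begin{equation}\label{EHJ}
d\big(v+\tfrac12|dv|^2+V\big)=0
\end{equation}
at its base point. The points of $\cL_0$ above the shell $\{2r<|q|<4r\}$ are of the form $\Theta(x,dh(x))$ with $r<|x|<5r$. Since $dh$ is constant along rays, \eqref{Ecurve} shows that $X_0$ is tangent to $\cL_0$ at these points. So $v+\frac12|dv|^2$ is constant on the shell, and we add a constant to $v$ to make it zero. We then define a smooth potential by
$$V=0\ \text{ on }D(4r),\qquad V=-v-\tfrac12|dv|^2\ \text{ on }\cQ\setminus\overline{D(2r)}.$$

\begin{lemma}\label{Lorbit}
The flow of $X_V$ satisfies $\varphi_t(\cL_0)=\cL_t$ for all $t\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lorbit}]
It suffices to check that $\partial_t+X_V$ is tangent to the submanifold $\{(t,z);\ z\in\cL_t\}$. Let $z=\Theta(x,df_t(x))$.

If $x\in\overline{D(3r)}$, then $z$ lies above $D(4r)$, where $X_V=X_0$. By \eqref{Eself}, the orbit \eqref{Ecurve} with $\xi=df_t(x)$ is in $\cL_{t+s}$ at time $s$.

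Otherwise $z$ lies above the complement of $\overline{D(2r)}$, where \eqref{EHJ} holds. All the functions $f_t$ agree near $x$, so $\partial_t$ and $X_V$ are both tangent to the submanifold at $(t,z)$.
\end{proof}

By \eqref{Escale} applied to $\Theta$, the orbit $\varphi_t(\cL_0)=\Theta(\Gamma_{f_t})$ converges in $\widehat\fL$ to $\Theta(\Gamma_f)$. By \eqref{Escale} applied to $\varphi_1$, this limit is the unique fixed point of $\varphi_1$. Its support is $\Theta(\partial_\K f)$, and neither $V$ nor $\Theta$ depends on $\K$.
\end{proof}

\section{Barriers}\label{Sbarriers}

Our aim here is to construct closed sets which Lagrangian submanifolds cannot avoid, but which meet a conical graph at most above its singular point.

Given a function on the total space of a bundle, we write $d^v$ for its differential along the fibres. The zeros of $d^v$ are the \emph{fibre critical points}, and their images are the \emph{fibre critical values}.

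\subsection{The barrier of a model}

\begin{definition}\label{Dmodel}
A \emph{model} consists of a smooth bundle $\pi:\cX\to\Sigma$ with closed orientable fibres, where $\Sigma$ is a point or $S^4$ and $\dim\cX=n$, of a continuous function $u:\cX\to\R$ and of a point $o\in u^{-1}(0)$, such that
\begin{itemize}
\item $u$ is smooth on $\cX\setminus\{o\}$ and has no fibre critical point in $\cE\setminus\{o\}$, where $\cE=u^{-1}([-1,1])$;
\item $\cE$ is embedded in $\R^n$ in such a way that $o=0$ and that $u$ agrees near $0$ with a function $h:\R^n\to\R$ which is positively homogeneous of degree one.
\end{itemize}
We denote by $\cX_-$ and $\cX_+$ the bundles $\{u\leq-1\}$ and $\{u\leq1\}$ over $\Sigma$.
\end{definition}

After a homothety of $\R^n$, which multiplies $h$ by a positive constant, we may assume that $\cE\subset D(r_0)\subset\cQ$. Let $\beta:\cQ\to[0,1]$ be a smooth function equal to $1$ near $0$, with support in a ball contained in $\cE$ on which $u=h$ and $|u|<\frac12$. Let $\theta:\,]-1,1[\,\to\R$ be an odd increasing diffeomorphism, equal to the identity on $[-\frac12,\frac12]$, whose derivative tends to infinity at $\pm1$. We set
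$$f=\beta h\ \text{ on }\cQ,\qquad g=\theta\circ u-f\ \text{ on }\Int\cE.$$
The function $f$ is conical. The function $g$ vanishes near $0$, so it is smooth. Both $|g|$ and $|d^vg|$ tend to infinity at $\partial\cE$.

\begin{definition}
The \emph{barrier} of the model is
$$\cC=\big\{(q,p)\in T^*\cQ;\ q\in\Int\cE,\ \ p+dg(q)\text{ vanishes on }\ker d\pi(q)\big\}.$$
\end{definition}

\begin{proposition}\label{Pavoid}
The barrier is closed in $T^*\cQ$. Any point of $\cC\cap\partial_\K f$ is of the form $(0,p)$, where $p$ vanishes on $\ker d\pi(0)$.
\end{proposition}

\begin{proof}
On $\cC$ we have $|p|\geq|d^vg(q)|$, so $\cC$ does not accumulate above $\partial\cE$. Above a point $q\neq0$ of $\Int\cE$, the only element of $\partial_\K f$ is $df(q)$, and $d^vf+d^vg=\theta'(u)\,d^vu\neq0$ at $q$. Finally $dg(0)=0$.
\end{proof}

\subsection{An intersection theorem}

\begin{definition}\label{Dtame}
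A submanifold $\cL\in\fL$ is \emph{tame} if there exist a closed orientable manifold $P$, a smooth function $S:\cQ\times P\to\R$ and numbers $a<a'$ such that, for every $q\in\cQ$,
\begin{itemize}
\item $a$ and $a'$ are regular values of $S_q=S(q,\cdot)$;
\item if $\partial_wS(q,w)=0$ and $a<S(q,w)<a'$, then $(q,\partial_qS(q,w))\in\cL$;
\item $\{S_q\leq a\}$ and $\{S_q\leq a'\}$ have distinct Euler characteristics.
\end{itemize}
\end{definition}

Every submanifold H-isotopic to the zero section is tame. If $\cQ$ is a homotopy sphere, every element of $\fL$ is tame. Both facts follow from known results on generating functions, see Proposition \ref{Ptame} in appendix \ref{Agf}. The properties of the higher torsion $\tau$ that we need are listed in appendix \ref{Atorsion}.

\begin{theorem}\label{Tbarrier}
Consider a model which satisfies one of the following conditions.
\begin{enumerate}
\item The homology $H_*(\cX_+,\cX_-)$ is non-zero over some field.
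\item The base $\Sigma$ is $S^4$ and $\tau(\cX_+)\neq\tau(\cX_-)$.
\end{enumerate}
Then every tame submanifold meets the barrier $\cC$.
\end{theorem}

\begin{proof}
Let $\cL$ be tame and disjoint from $\cC$. We will show that both conditions fail. Let $P,S,a,a'$ be as in Definition \ref{Dtame}, and let
$$c=\max(|a|,|a'|),\qquad \Lambda=\max_{(q,p)\in\cL}|p|.$$
We fix $R>c+1$ so large that
\begin{equation}\label{Esteep}
|g|\geq R-c\quad\Longrightarrow\quad|d^vg|>\Lambda.
\end{equation}

The critical values of the functions $S_q$ which lie in $]a,a'[$ form a compact subset of this interval. We compose $S$ with an increasing diffeomorphism of $\R$ which is the identity near this subset, and sends $a$ below $-5R$ and $a'$ above $5R$. Keeping the name $S$, we have:
\begin{itemize}
\item[(*)] If $\partial_wS(q,w)=0$, then either $|S(q,w)|>5R$, or $|S(q,w)|\leq c$ and $(q,\partial_qS(q,w))\in\cL$.
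\end{itemize}

Next we truncate $g$. Let $\theta_R:\R\to[-3R,3R]$ be smooth, non-decreasing and equal to $\theta$ on $\theta^{-1}([-2R,2R])$. Extending $f_{|\cE}$ by zero to $\cX$, we get a smooth function $G=\theta_R\circ u-f$ on $\cX$. On the support of $\beta$ it is equal to $(1-\beta)u$. Hence:
\begin{itemize}
\item[(**)] We have $|G|\leq3R$. The open set $\{|G|<2R\}$ lies in $\Int\cE$, and $G=g$ there. Every fibre critical value of $G$ has absolute value $<\frac12$ or $\geq2R$.
\end{itemize}

Since $D(r_0)$ is convex, the inclusion of $\cE$ extends to a smooth map $j:\cX\to D(r_0)$. On the bundle $\cX\times P\to\Sigma$, whose fibres are closed, we consider the functions
$$\Phi_s(y,w)=S(s\,j(y),w)+G(y),\qquad s\in[0,1].$$

\begin{lemma}\label{Lregular}
For every $s\in[0,1]$, neither $R$ nor $-R$ is a fibre critical value of $\Phi_s$. The function $\Phi_1$ has no fibre critical value in $[-R,R]$.
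\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lregular}]
Let $(y,w)$ be a fibre critical point of $\Phi_s$ such that $|\Phi_s(y,w)|\leq R$. Let $q=s\,j(y)$ and $p=\partial_qS(q,w)$. Then $\partial_wS(q,w)=0$ and $|S(q,w)|\leq4R$. By (*), $|S(q,w)|\leq c$ and $(q,p)\in\cL$. It follows that $|G(y)|\leq R+c<2R$. By (**), near $y$ the map $j$ is the inclusion and $G=g$. Therefore
$$sp+dg(y)\quad\text{vanishes on }\ker d\pi(y).$$
If $s=1$, this says that $(q,p)\in\cL\cap\cC$, which is excluded. For any $s$, it implies that $|d^vg(y)|\leq\Lambda$. Then $|g(y)|<R-c$ by \eqref{Esteep}, and so $|\Phi_s(y,w)|<R$.
\end{proof}

By Ehresmann's theorem, the pair of bundles $(\{\Phi_s\leq R\},\{\Phi_s\leq-R\})$ does not depend on $s$, up to isomorphism over $\Sigma$. For $s=1$, the gradient flow along the fibres shows that the larger bundle is the smaller one with a collar added. So the same is true of
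$$\cW_\pm=\{\Phi_0\leq\pm R\}.$$
In particular $\cW_-$ and $\cW_+$ are isomorphic bundles, and the inclusion $\cW_-\subset\cW_+$ is a homotopy equivalence.

In $\Phi_0(y,w)=G(y)+A(w)$, where $A=S(0,\cdot)$, the variables are separated. We introduce
$$\cY_\pm=\{G\leq\pm R\},\qquad P_\pm=\{A\leq\pm2R\},$$
$$\cW'_\pm=(\cX\times P_-)\cup(\cY_\pm\times P_+).$$
We have $\cY_\pm=\{u\leq\pm\theta^{-1}(R)\}$, so the pair of bundles $(\cY_+,\cY_-)$ is isomorphic to $(\cX_+,\cX_-)$. By (*), $P_-$ and $P_+$ are diffeomorphic to the two sublevel sets of Definition \ref{Dtame} for $q=0$. Hence
$$e:=\chi(P_+)-\chi(P_-)\neq0.$$

\begin{lemma}\label{Lstair}
Once its corners are rounded, the bundle $\cW'_\pm$ is isomorphic to $\cW_\pm$. The inclusion $\cW'_-\subset\cW'_+$ is a homotopy equivalence.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lstair}]
We use the gradient flow of $\Phi_0$ along the fibres, for a product metric on $\cX\times P$. Both $G$ and $A$ are non-decreasing along it. The flow crosses outwards and transversally the boundary of $\cW_\pm$. It does the same for each face of $\cW'_\pm$, since these faces lie in regular levels of $A$ or of $G$, and this persists when the corners are rounded.

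The sets $\cW_\pm$ and $\cW'_\pm$ contain the same fibre critical points. Indeed, by (*) and (**), such a point falls into one of three cases:
\begin{itemize}
\item $A<-5R$, or $|A|\leq c$ and $G\leq-2R$; then it lies in all four sets;
\item $|A|\leq c$ and $|G|<\frac12$; then it lies in $\cW_+$ and $\cW'_+$ only;
\item $A>5R$, or $|A|\leq c$ and $G\geq2R$; then it lies in none of them.
\end{itemize}
The limit sets of an orbit consist of fibre critical points. So an orbit crosses $\partial\cW_\pm$ if and only if it crosses $\partial\cW'_\pm$, and it then crosses each of them once. Sliding along the orbits gives the isomorphisms.

Let $\cO_\pm$ be the set of points whose backward orbit enters $\cW_\pm$, or equivalently $\cW'_\pm$. The flow retracts $\cO_\pm$ by deformation onto $\cW_\pm$, and also onto $\cW'_\pm$. As $\cW_-\subset\cW_+$ is a homotopy equivalence, so are $\cO_-\subset\cO_+$ and $\cW'_-\subset\cW'_+$.
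\end{proof}

Over any field, excision and the K\"unneth formula now give
$$0=H_*(\cW'_+,\cW'_-)=H_*(\cY_+,\cY_-)\otimes H_*(P_+,P_-).$$
The last factor is non-zero because $e\neq0$. So condition (1) fails.

Suppose that $\Sigma=S^4$, and let $P_0=A^{-1}([-2R,2R])$. The bundle $\cW'_\pm$ is obtained by gluing $\cY_\pm\times P_0$ to $\cX\times P_-$ along $\cY_\pm\times\partial P_-$, and $\chi(P_0)-\chi(\partial P_-)=e$. By \eqref{Eadd} and \eqref{Eprod},
$$\tau(\cW'_\pm)=\tau(\cX\times P_-)+e\,\tau(\cY_\pm).$$
The bundles $\cW'_+$ and $\cW'_-$ are isomorphic, hence $\tau(\cY_+)=\tau(\cY_-)$. So condition (2) fails too.
\end{proof}

\section{Non-smoothable attractors}\label{Sexamples}

\subsection{An example for all fields at once}

\begin{theorem}\label{Tall}
Let $\cQ$ be a closed connected orientable Riemannian manifold of dimension $n\geq18$, flat on some open set. There exist a potential $V\in C^\infty(\cQ)$ and an open set $\cU\subset T^*\cQ$ such that
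\begin{enumerate}
\item $\cB_\K(V)\subset\cU$ for every field $\K$;
\item $\cU$ contains no submanifold H-isotopic to the zero section;
\item if $\cQ$ is a homotopy sphere, $\cU$ contains no closed exact Lagrangian submanifold.
\end{enumerate}
In particular, on a homotopy sphere, the fixed point of the flow of \eqref{Emech} is not smoothable, whatever the field.
\end{theorem}

\begin{remark*}
In (2) and (3), the submanifolds are not required to be close to the fixed point for $\gamma$. Thus, on a sphere, the Birkhoff attractor is not a Hausdorff limit of closed exact Lagrangian submanifolds.
\end{remark*}

\begin{questions*}
Is there a non-smoothable element when $n\leq4$? Is there an example in which $V$ is a Morse function?
\end{questions*}

\begin{proof}[Proof of Theorem \ref{Tall}]
Let $d=n-5\geq13$. We write the points of $\R^{d+1}$ as $x=(x',z)\in\R^d\times\R$. By Proposition \ref{PHatcher} in appendix \ref{Atorsion}, there is a smooth family $(\psi_\sigma)_{\sigma\in S^3}$ of concordances of the unit disc $D^d$ which is the clutching function of a bundle $\Delta\to S^4$ with $\tau(\Delta)\neq0$. After a homotopy, we may assume that $\psi_\sigma$ is the identity near $D^d\times\{0\}\cup\partial D^d\times[0,1]$, and has the form $(x',z)\mapsto(\psi'_\sigma(x'),z)$ near $z=1$. It then extends to a diffeomorphism of $\R^{d+1}$ which
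\begin{itemize}
\item is the identity where $|x'|\geq1$ or $z\leq0$;
\item preserves the coordinate $z$ where $z\geq1$.
\end{itemize}
Following the Alexander trick, we define for $b\in\R^4$
$$\psi_b(x)=|b|\,\psi_{b/|b|}\big(x/|b|\big)\ \text{ if }b\neq0,\qquad\psi_0=\mathrm{Id},$$
and we set $h(b,x)=z(\psi_b(x))$. The function $h$ is positively homogeneous of degree one on $\R^4\times\R^{d+1}=\R^n$. It is equal to $z$ outside the cone $\{|x'|\leq|b|,\ 0\leq z\leq|b|\}$, so it is smooth away from the origin. As each $\psi_b$ is a diffeomorphism,
\begin{equation}\label{Enocrit}
\partial_xh\neq0\quad\text{on }\R^n\setminus\{0\}.
\end{equation}

Let us build a model from $h$. We view $\R^d$ as the complement of a point in $S^d$. For $|b|<1$, the map $\psi_b$ induces a diffeomorphism of $F=S^d\times[-1,1]$. We cover $S^4=\R^4\cup\{\infty\}$ by
$$\Sigma_1=\{|b|<1\}\quad\text{and}\quad\Sigma_2=\{|b|>\tfrac12\}\cup\{\infty\}.$$
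Let $\cE\to S^4$ be the bundle obtained by identifying $(b,x)\in\Sigma_1\times F$ with $(b,\psi_b(x))\in\Sigma_2\times F$ when $b\in\Sigma_1\cap\Sigma_2$. The formulas
$$u=z\circ\psi_b\ \text{ on }\Sigma_1\times F,\qquad u=z\ \text{ on }\Sigma_2\times F$$
define a continuous function $u:\cE\to[-1,1]$. Away from the point $o=(0,0)\in\Sigma_1\times F$ it is smooth and has no fibre critical point, and near $o$ it is equal to $h$.

The boundary component $u^{-1}(-1)$ is the trivial bundle $S^4\times S^d$. We fill it with $\cX_-=S^4\times D^{d+1}$, we set $\cX_+=\cX_-\cup\cE$, and we let $\cX$ be the double of $\cX_+$. Using collars, we extend $u$ smoothly to $\cX$, with $u<-1$ on the interior of $\cX_-$ and $u>1$ outside $\cX_+$.

The total space $\cE$ is an $h$-cobordism of dimension $n\geq6$ on the simply connected manifold $S^4\times S^d$. By the $h$-cobordism theorem it is diffeomorphic to $S^4\times S^d\times[0,1]$, although not as a bundle. So it embeds in $\R^n$, as a shell around a standard $4$-sphere. Composing with a diffeomorphism of $\R^n$, we arrange that near $o$ the embedding is given by the coordinates $(b,x)$. We have obtained a model. Let $f$ and $\cC$ be its conical function and its barrier.

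The subbundle of $\cE$ with fibre $D^d\times[0,1]$ is isomorphic to $\Delta$, as one sees by letting $|b|$ tend to $1$ in the clutching function. The bundle $\cX_+$ is the union of this subbundle and of a trivial bundle, along a trivial bundle. By \eqref{Eadd},
$$\tau(\cX_+)=\tau(\Delta)\neq0=\tau(\cX_-).$$
By Theorem \ref{Tbarrier}, every tame submanifold meets $\cC$.

On the other hand, $\partial_\K f$ is disjoint from $\cC$ for every field. By Proposition \ref{Pavoid}, we only have to consider the covectors $p=(p_b,0)$ at the origin. By \eqref{Enocrit}, Proposition \ref{Pcone} applies to them. Consider the projection $(b,x)\mapsto b$ on the set $\{h(b,x)\leq p_b\cdot b\}$. Its fibre above $b$ is
$$\psi_b^{-1}\big(\{z\leq p_b\cdot b\}\big),$$
which is homeomorphic to a closed half-space and so has zero cohomology with compact support. By base change, the direct image with proper supports of the constant sheaf vanishes. Hence $H_c^*(\{h\leq p_b\cdot b\};\K)=0$, and $(0,p)\notin\partial_\K f$.

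Finally, let $V$ and $\Theta$ be given by Proposition \ref{Pfriction}, and let
$$\cU=T^*\cQ\setminus\Theta(\cC).$$
This set is open and contains $\cB_\K(V)=\Theta(\partial_\K f)$. If $\cL\in\fL$ is contained in $\cU$, then $\Theta^{-1}(\cL)\in\fL$ avoids $\cC$, so it is not tame. Assertions (2) and (3) follow from Proposition \ref{Ptame}.
\end{proof}

\subsection{Dependence on the field}

\begin{theorem}\label{Tfield}
Let $\cQ$ be a closed connected orientable Riemannian manifold of dimension $n\geq5$, flat on some open set, and let $m\geq2$ be an integer. There exist a potential $V\in C^\infty(\cQ)$, an equilibrium of \eqref{Emech} and an open set $\cU\subset T^*\cQ$ such that
\begin{enumerate}
\item the equilibrium belongs to $\cB_\K(V)$ if and only if $m=0$ in $\K$;
\item $\cB_\K(V)\subset\cU$ whenever $m\neq0$ in $\K$;
\item $\cU$ has the properties {\rm(2)} and {\rm(3)} of Theorem \ref{Tall}.
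\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cdense}
If $\cQ$ is a homotopy sphere of dimension $\geq5$, then for every field the non-smoothable elements with compact support are dense in $\widehat\fL$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{Tfield}]
Consider the Moore space obtained by attaching a $2$-disc to a circle by a map of degree $m$. It embeds in $\R^4$, for instance as the image of the closed unit disc of $\mathbb C$ under $\zeta\mapsto(\zeta^m,(1-|\zeta|^2)\zeta)$. Let $M\subset S^{n-1}$ be a smooth compact regular neighbourhood of it. The reduced cohomology $\widetilde H^*(M;\K)$ is non-zero if and only if $m=0$ in $\K$.

Choose a smooth function $\eta$ on $S^{n-1}$ which has $0$ as a regular value and satisfies $\{\eta\leq0\}=M$. Let $h(x)=|x|\,\eta(x/|x|)$. This function has no critical point in $\R^n\setminus\{0\}$: its radial derivative is $\eta$, and where $\eta$ vanishes $d\eta$ does not. The set $\{h\leq0\}$ is the cone over $M$, so
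\begin{equation}\label{EMoore}
H_c^*(\{h\leq0\};\K)\cong\widetilde H^{*-1}(M;\K).
\end{equation}

Let $\Sigma$ be a point and $\cX=\R^n\cup\{\infty\}$. Let $u:\cX\to\R$ be equal to $h$ on the unit ball, smooth away from $0$, and equal to a positive constant near $\infty$. After a perturbation supported in the remaining region, $0$ is a regular value of $u$ on $\cX\setminus\{0\}$. The critical points of $u$ then form a compact set on which $u\neq0$. Multiplying $u$ and $h$ by a large constant, we get a model.

The sets $\{u\leq\delta\}$, for $0<\delta\leq1$, are deformation retracts of $\cX_+$. Their intersection $\cX_0=\{u\leq0\}$ is compact and locally contractible, so $H^*(\cX_+)\cong H^*(\cX_0)$. Moreover $\cX_0\setminus\{0\}$ is a manifold with boundary, whose interior $\{u<0\}$ retracts by deformation onto $\cX_-$. Using excision,
$$H^*(\cX_+,\cX_-)\cong H^*(\cX_0,\cX_0\setminus\{0\})\cong\widetilde H^{*-1}(M).$$
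This is non-zero over a field whose characteristic divides $m$. By Theorem \ref{Tbarrier}, every tame submanifold meets the barrier $\cC$.

Let $f$ be the conical function of the model. By Proposition \ref{Pavoid}, the only possible point of $\cC\cap\partial_\K f$ is $(0,0)$. By Proposition \ref{Pcone} and \eqref{EMoore}, this point is in $\partial_\K f$ if and only if $m=0$ in $\K$. Let $V$ and $\Theta$ be given by Proposition \ref{Pfriction}. The point $(0,0)$ is fixed by $\Theta$, and it is an equilibrium since $V$ vanishes near $0$. We conclude as in the proof of Theorem \ref{Tall}, with $\cU=T^*\cQ\setminus\Theta(\cC)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cdense}]
Choose $m\geq2$ which is non-zero in $\K$, and take $f$ as in the last proof. The support of $\Gamma_f$ is compact, and its neighbourhood $T^*\cQ\setminus\cC$ contains no element of $\fL$. The existence of such a neighbourhood is preserved by CES diffeomorphisms. So $\phi(\Gamma_{\delta f})$ is not smoothable, for every $\delta>0$ and every Hamiltonian diffeomorphism $\phi$. As $\delta\to0$, this element tends to $\phi(\Gamma_0)$. Finally, the Hamiltonian images of the zero section $\Gamma_0$ are dense in $\widehat\fL$ by \cite{AHV}.
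\end{proof}

\appendix

\section{Generating functions}\label{Agf}

For a smooth function $S:\cQ\times\R^l\to\R$, a point $(q,w)$ where $\partial_wS=0$ \emph{generates} the covector $(q,\partial_qS(q,w))$.

\begin{theorem*}[Sikorav \cite{Sik}, see also \cite{Vit92}]
A submanifold H-isotopic to the zero section is the set generated by a function $S$ which, outside a compact set, is a non-degenerate quadratic form in $w$.
\end{theorem*}

\begin{theorem*}[Abouzaid, Courte, Guillermou, Kragh \cite{ACGK}]
If $\cQ$ is a homotopy sphere, every $\cL\in\fL$ is tube generated by a generating function of tube type.
\end{theorem*}

We use only the following part of this conclusion. After a change of variables in the fibres, $S$ is a non-zero linear form in $w$ outside a compact set. For every $q$, the number $0$ is a regular value of $S_q$, and $\{S_q\leq0\}$ is obtained from the half-space $\{S_q\leq a\}$, $a\ll0$, by attaching one handle. The submanifold $\cL$ is the set generated by the points where $\partial_wS=0$ and $S<0$.

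\begin{proposition}\label{Ptame}
If $\cL\in\fL$ is H-isotopic to the zero section, or if $\cQ$ is a homotopy sphere, then $\cL$ is tame.
\end{proposition}

\begin{proof}
Let $S$ be given by one of the two theorems, with $l\geq1$. In the first case, choose $a<a'$ so that $]a,a'[$ contains all the critical values of all the $S_q$. In the second case, take $a'=0$ and $a<0$ below all these values. In both cases the pair $(\{S_q\leq a'\},\{S_q\leq a\})$ has Euler characteristic $\pm1$. This number is the signed count of the critical points with value in $]a,a'[$ of a small compactly supported Morse perturbation of $S_q$.

Let $P$ be the sphere of large radius $\varrho$ in $\R^l\times\R$, and pull $S$ back by the projection $P\to\R^l$. Each open hemisphere contains one copy of each critical point of $S_q$, generating the same covector. The critical points on the equator are those of the restriction of the quadratic or linear form. Their values tend to $\pm\infty$ with $\varrho$, so they are outside $[a,a']$. The first two conditions of Definition \ref{Dtame} follow, and the two Euler characteristics in the third one differ by $\pm2$.
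\end{proof}

\section{Higher torsion}\label{Atorsion}

We consider smooth bundles over $S^4$ whose fibres are compact orientable manifolds, possibly with boundary; corners are rounded. As the base is simply connected, these bundles are unipotent in the sense of \cite{Igu08}. Such a bundle $\cY$ has a higher Franz--Reidemeister torsion $\tau(\cY)\in H^4(S^4;\R)$, which depends only on its isomorphism class and is zero if $\cY$ is trivial.

\begin{theorem*}[Igusa {\cite[\S2 and \S4]{Igu08}}]
If $\cY_1$ and $\cY_2$ are glued along a subbundle of codimension $0$ of their boundaries, then
\begin{equation}\label{Eadd}
\tau(\cY_1\cup\cY_2)=\tau(\cY_1)+\tau(\cY_2)-\tau(\cY_1\cap\cY_2).
\end{equation}
If $P$ is a disc or a sphere, then
\begin{equation}\label{Eprod}
\tau(\cY\times P)=\chi(P)\,\tau(\cY).
\end{equation}
\end{theorem*}

By these two formulas, attaching a handle of index $i$ to a manifold $P$ adds $(-1)^i\tau(\cY)$ to $\tau(\cY\times P)$. So \eqref{Eprod} holds for every compact orientable manifold $P$.

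A \emph{concordance} of $D^d$ is a diffeomorphism of $D^d\times[0,1]$ which is the identity on $D^d\times\{0\}\cup\partial D^d\times[0,1]$. Let $C(D^d)$ be the group of concordances. By clutching, a class in $\pi_3C(D^d)$ defines a bundle over $S^4$ with fibre $D^d\times[0,1]$.

\begin{proposition}[Hatcher, Igusa]\label{PHatcher}
For every $d\geq13$, some class in $\pi_3C(D^d)$ defines a bundle $\Delta$ with $\tau(\Delta)\neq0$.
\end{proposition}

\begin{proof}
Take a vector bundle over $S^4$ with non-zero first Pontryagin class whose sphere bundle is fibre homotopically trivial. It exists because the $J$-homomorphism $\pi_3O\cong\Z\to\pi_3^s\cong\Z/24$ has a non-zero kernel. Hatcher's construction turns it into a class in $\pi_3C(D^d)$ for some large $d$, and the torsion of this class is a non-zero multiple of the Pontryagin class \cite[\S6.3]{Igu08}.

The suspension $C(D^d)\to C(D^{d+1})$ preserves the torsion \cite[\S5]{Igu08}. By the stability theorem \cite{Igu88}, it is $k$-connected when $d\geq\max(2k+7,3k+4)$. In particular it is onto on $\pi_3$ when $d\geq13$. Hence a class with non-zero torsion exists for every $d\geq13$.
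\end{proof}

\end{document}
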